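\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm*}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\kk}{{\sf k}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\HF}{\operatorname{\sf HF}}

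\title{General symmetric ideals via transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Seceleanu and \c{S}ega on the Hilbert
function, betti numbers and Weak Lefschetz Property of a general symmetric
ideal, with Walker's sharp bound on the number of variables. The argument rests
on two elementary lemmas about transpositions. One replaces Walker's inequality
for Kostka numbers, and the other replaces the theory of narrow algebras and
their inverse systems. We also identify the exact locus on which the theorem
holds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R=\kk[x_1,\ldots,x_n]$ be a standard graded polynomial ring over a field,
with homogeneous maximal ideal $\m$. The Hilbert function of an ideal generated
by general forms is the subject of Fr\"oberg's conjecture \cite{Froberg}. The
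analogous problem for ideals stable under permutations of the variables has a
complete answer once $n$ is large enough.

For a subspace $V\subseteq R_d$, write $(V)_{\sym_n}$ for the ideal generated
by the $\sym_n$-orbits of the elements of $V$. When $V\in\Gr(r,R_d)$, this is
called an {\em $(r,d)$-symmetric ideal}. Kretschmer \cite{Kretschmer} showed
that the orbit of a general form defines an artinian ring. Harada, Seceleanu
and \c{S}ega \cite{HSS} found its minimal free resolution for $n\gg0$.
Seceleanu and \c{S}ega \cite{SS} treated all $r$, and made the bound on $n$
effective by means of work of Walker \cite{Walker}. Their result is stated
below. In it, $P(i)$ is the number of partitions of $i$, with $P(0)=1$ and
$P(i)=0$ for $i<0$, and $\beta_{i,j}=\dim_\kk\Tor_i^R(A,\kk)_j$.

\begin{introthm*}[{\cite[Theorem B]{SS}}]
Let $\kk$ be an infinite field with $\ch\kk=0$ or $\ch\kk>n$. Let $d\ge1$ and
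$1\le r\le\dim_\kk R_d$, and assume
\begin{equation}\label{eq: bound}
n\ge\max\Big\{d+1,\ 1+\frac1r\sum_{i=0}^{d-1}P(i)\Big\}.
\end{equation}
Set $a=\max\{P(d)-r,0\}$ and $\ell=\max\{P(d)-P(d-1)-r,0\}$. There is a
nonempty Zariski open set $O\subseteq\Gr(r,R_d)$ such that, for every $V\in O$,
the ring $A=R/(V)_{\sym_n}$ has the following properties.
\begin{enumerate}
\item $\HF_A(i)$ equals $\dim_\kk R_i$ for $i<d$, equals $a$ for $i=d$, and
vanishes for $i>d$.
\item $\HF_A(i)\le\HF_{R/J}(i)$ for all $i$ and all $(r,d)$-symmetric ideals
$J$.
\item One has $\beta_{0,0}=1$ and
\begin{align*}
\beta_{i+1,i+d}&=\binom{n+d-1}{d+i}\binom{d+i-1}{i}-a\binom ni
\qquad\text{for }0\le i\le n-2,\\
\beta_{n,n+d-1}&=b:=\binom{n+d-2}{d-1}-an+\ell,\\
\beta_{n-1,n+d-1}&=\ell,\qquad\qquad \beta_{n,n+d}=a.
\end{align*}
All other graded betti numbers are zero.
\item $A$ has the Weak Lefschetz Property. Indeed, every linear form that is
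not a multiple of $x_1+\dots+x_n$ is a Lefschetz element.
\item Finitely generated graded $A$-modules have rational Poincar\'e series
with a common denominator. The ring $A$ is Golod if $d\ne2$ and Koszul if
$d=2$. It is Gorenstein exactly when $d=1$ or $(r,d)=(1,2)$.
\end{enumerate}
\end{introthm*}

The known proof has two substantial parts, and we shorten both.

The first part shows that the degree $d$ component of the ideal is as large as
expected. Walker \cite{Walker} reduces this to a bound on the multiplicities of
the simple $\sym_n$-modules in $R_d$. He obtains the bound from an inequality
between Kostka numbers, proved by an induction with five cases, the hook length
formula and further estimates. We keep his reduction. The bound then follows
from Chebyshev's sum inequality and Lemma \ref{lem: filtration}, which is an
application of the braid relation. No description of the simple modules is
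needed.

The second part determines the syzygies. In \cite{HSS,SS} this is done through
Macaulay duality, the theory of extremely narrow algebras, and rank
computations for linear systems indexed by partitions. We work in $A$ itself.
Lemma \ref{lem: key} says that every $w\in A_d$ has a ``quotient'' $g$ with
$x_pg=w$, $x_qg=-w$, and $x_sg=0$ for all other $s$. The vanishing of
$A_{d+1}$, the Lefschetz property and the last row of the betti table can be
read off from this. The idea of exploiting $x_p-x_q$ together with the
transposition $(p\ q)$ comes from \cite[Section 4]{SS}, where it is applied to
inverse systems.

Our proof invokes no result of \cite{HSS,SS,Walker}. Beyond textbook material,
it uses the betti numbers of $R/\m^d$ and, for part (5) only, three published
facts on infinite resolutions that are stated in Section \ref{s: general}.

The two lemmas and their consequences occupy Sections \ref{s: kernel} and
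\ref{s: syzygies}. Section \ref{s: general} defines $O$ and proves the Main
Theorem. Section \ref{s: param}, which is not needed for that proof, recovers
the parametrization in \cite[Theorem A]{SS} and corrects a statement in
\cite[Theorem C]{SS} about increasing the number of variables.

\section{The kernel of the Reynolds operator}\label{s: kernel}

The hypotheses of the Main Theorem are in force from now on. In this section we
show that the non-invariant part of $R_d$ is generated by $r$ elements up to
symmetry.

\begin{notation}
Let $R'=R^{\sym_n}$, and let $\rho=\frac1{n!}\sum_{\sigma\in\sym_n}\sigma$ be
the Reynolds operator, an $R'$-linear projection of $R$ onto $R'$. Set
\[
K=\ker\big(\rho\colon R_d\to R'_d\big),\qquad\text{so that}\qquad
R_d=K\oplus R'_d .
\]
Partitions $\lambda\vdash d$ are padded with zeros to length $n$. The monomials
$x^\lambda=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$ represent the orbits of
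monomials of degree $d$. Since $n>d$, we have $\dim_\kk R'_i=P(i)$ for $i\le d$.
We write $s_j$ for the transposition $(j\ \,j+1)$.
\end{notation}

\begin{lem}\label{lem: filtration}
Let $E$ be a finite dimensional $\kk\sym_n$-module with $E^{\sym_n}=0$. Let
$E_j$ be the subspace fixed by $s_{j+1},\ldots,s_{n-1}$, so that
\[
0=E_0\subseteq E_1\subseteq\dots\subseteq E_{n-1}=E,
\]
and set $\delta_j=\dim_\kk E_j/E_{j-1}$. The following hold.
\begin{enumerate}
\item $\delta_1\le\delta_2\le\dots\le\delta_{n-1}$.
\item The subspace $E^\lambda$ fixed by the stabilizer of $x^\lambda$ satisfies
$\dim_\kk E^\lambda\le\sum_{j\,:\,\lambda_j>\lambda_{j+1}}\delta_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $1\le j\le n-2$. The transposition $s_j$ is the identity on $E_{j-1}$.
It preserves $E_{j+1}$, because it commutes with $s_{j+2},\dots,s_{n-1}$. Hence
it induces a map $E_j/E_{j-1}\to E_{j+1}/E_j$. If $v$ and $s_jv$ both lie in
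$E_j$, then both are fixed by $s_{j+1}$, and the braid relation gives
\[
s_jv=s_{j+1}s_js_{j+1}v=s_js_{j+1}s_jv=v.
\]
Thus $v\in E_{j-1}$, and the induced map is injective.

(2) The quotient $(E^\lambda\cap E_j)/(E^\lambda\cap E_{j-1})$ embeds in
$E_j/E_{j-1}$. It is zero when $\lambda_j=\lambda_{j+1}$, since $s_j$ then
stabilizes $x^\lambda$. Now sum over $j$.
\end{proof}

The next statement is due to Walker \cite{Walker}, as is its reduction to a
comparison with the regular representation.

\begin{prop}\label{prop: generation}
The $\kk\sym_n$-module $K$ is generated by $r$ elements.
\end{prop}

\begin{proof}
We show that every simple module $E$ satisfies
\begin{equation}\label{eq: multiplicity}
\dim_\kk\Hom_{\sym_n}(K,E)\le r\dim_\kk E
=\dim_\kk\Hom_{\sym_n}\big((\kk\sym_n)^r,E\big).
\end{equation}
By Maschke's theorem, $K$ is then a direct summand, and hence a quotient, of
$(\kk\sym_n)^r$.

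If $E$ is trivial, the left side of \eqref{eq: multiplicity} is zero because
$\rho(K)=0$. Otherwise $E^{\sym_n}=0$. An equivariant map $K\to E$ extends to
$R_d$, where it is determined by the images of the monomials $x^\lambda$, and
these images lie in $E^\lambda$. For fixed $j$, subtracting $1$ from
$\lambda_1,\dots,\lambda_j$ is a bijection from the partitions of $d$ with
$\lambda_j>\lambda_{j+1}$ to the partitions of $d-j$. So Lemma
\ref{lem: filtration}(2) gives
\[
\dim_\kk\Hom_{\sym_n}(K,E)\le\sum_{\lambda\vdash d}\dim_\kk E^\lambda
\le\sum_{j=1}^{n-1}P(d-j)\,\delta_j .
\]
As $j$ grows, $P(d-j)$ weakly decreases, while $\delta_j$ weakly increases by
Lemma \ref{lem: filtration}(1). Chebyshev's sum inequality and
\eqref{eq: bound} therefore yield
\[
\sum_{j=1}^{n-1}P(d-j)\,\delta_j
\le\frac1{n-1}\Big(\sum_{j=1}^{n-1}P(d-j)\Big)\Big(\sum_{j=1}^{n-1}\delta_j\Big)
\le r\dim_\kk E.\qedhere
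\]
\end{proof}

\section{Syzygies of ideals containing the kernel}\label{s: syzygies}

In this section we study the ideals that will turn out to be the general ones.
Set $e=x_1+\dots+x_n$ and $\one=(1,\dots,1)\in\kk^n$. Fix a subspace
$U\subseteq R'_d$ containing a form that does not vanish at $\one$. Let $I$ be
the ideal generated by $K\oplus U$, and let $A=R/I$. The Reynolds operator
induces isomorphisms
\begin{equation}\label{eq: top}
A_d\cong R'_d/U\qquad\text{and}\qquad
A_d/eA_{d-1}\cong R'_d/(U+eR'_{d-1}).
\end{equation}
In particular, $\sym_n$ acts trivially on $A_d$.

\begin{lem}\label{lem: key}
For every $w\in A_d$ and all indices $p\ne q$, there exists $g\in A_{d-1}$ with
\[
x_pg=w,\qquad x_qg=-w,\qquad x_sg=0\quad\text{for }s\ne p,q.
\]
\end{lem}

\begin{proof}
After subtracting an element of $U$, we may represent $w$ by a form vanishing
at $\one$. Such a form is a sum of products $(x_i-x_j)h_{ij}$ with $i\ne j$.
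Applying a permutation to one of these products does not change its class in
$A_d$. Hence $w=(x_p-x_q)h$ for some $h\in A_{d-1}$.

Let $\tau=(p\ q)$ and $g=h-\tau h$. Since $\tau$ acts trivially on $A_d$, we
have $x_s\cdot\tau h=\tau(x_s\cdot\tau h)=x_{\tau(s)}h$. Thus
$x_sg=(x_s-x_{\tau(s)})h$ for every $s$, which is the assertion.
\end{proof}

\begin{prop}\label{prop: structure}
The algebra $A$ has the following properties.
\begin{enumerate}
\item $A_{d+1}=0$.
\item If $z\in R_1$ is not a multiple of $e$, then $z\colon A_{i-1}\to A_i$ has
maximal rank for all $i$.
\item There are isomorphisms
\[
\Tor_i^R(A,\kk)_{i+d}\cong
\begin{cases}
0&\text{if }i\le n-2,\\
A_d/eA_{d-1}&\text{if }i=n-1,\\
A_d&\text{if }i=n.
\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
Throughout, $g$ denotes the element attached to $w\in A_d$ and $p,q$ by Lemma
\ref{lem: key}.

(1) If $d=1$, then $U=R'_1$ and already $A_1=0$. Otherwise $n\ge3$. Given $s$
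and $w$, choose $p,q$ different from $s$. Then $x_sw=x_p(x_sg)=0$.

(2) Write $z=\sum c_ix_i$ and choose $p,q$ with $c_p\ne c_q$. Then
$zg=(c_p-c_q)w$, so the map is surjective for $i=d$. For $i<d$ it is the
injective map $z\colon R_{i-1}\to R_i$, and for $i>d$ its target is zero.

(3) By (1), the space $\Tor_i^R(A,\kk)_{i+d}$ is the cokernel of the Koszul
differential
\[
\partial\colon\ \textstyle\bigwedge^{i+1}\kk^n\otimes A_{d-1}\longrightarrow
\bigwedge^{i}\kk^n\otimes A_d .
\]
For $i=n$ the source is zero, so the cokernel is $A_d$.

Let $i\le n-2$, and let $\varepsilon_T$ be the standard basis vector of
$\bigwedge^i\kk^n$ indexed by an $i$-element set $T$. Choose $p,q\notin T$.
Since $x_sg=0$ for all $s\in T$, we get
$\partial(\varepsilon_p\wedge\varepsilon_T\otimes g)=\varepsilon_T\otimes w$.
So $\partial$ is surjective.

For $i=n-1$, up to the signs of basis vectors, $\partial$ is the map
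\[
A_{d-1}\to (A_d)^{\oplus n},\qquad h\mapsto(x_1h,\dots,x_nh).
\]
By Lemma \ref{lem: key}, its image contains all tuples whose entries sum to
zero. Summing the entries therefore identifies the cokernel with
$A_d/eA_{d-1}$.
\end{proof}

\section{General $(r,d)$-symmetric ideals}\label{s: general}

We now define the open set $O$ and assemble the proof of the Main Theorem.

\subsection{The open set}
Let $V\in\Gr(r,R_d)$ be arbitrary, and set $I=(V)_{\sym_n}$ and $U=\rho(V)$.
Since $\rho(I_d)=U\subseteq I_d$, we have $I_d=(I_d\cap K)\oplus U$. Therefore
\begin{equation}\label{eq: upper}
\dim_\kk I_d\le\dim_\kk K+\min\{r,P(d)\}=\dim_\kk R_d-a,
\end{equation}
with equality if and only if $K\subseteq I$ and $\dim_\kk U=\min\{r,P(d)\}$.
Since $\dim_\kk eR'_{d-1}=P(d-1)$, we also have
\begin{equation}\label{eq: transversal}
\dim_\kk(U+eR'_{d-1})\le\min\{P(d),\,r+P(d-1)\}=P(d)-\ell .
\end{equation}

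\begin{defn}
Let $G$ be the set of subspaces $U\subseteq R'_d$ of dimension $\min\{r,P(d)\}$
that contain a form not vanishing at $\one$ and give equality in
\eqref{eq: transversal}. Set
\[
O=\{V\in\Gr(r,R_d): K\subseteq(V)_{\sym_n}\text{ and }\rho(V)\in G\}.
\]
\end{defn}

\begin{lem}\label{lem: open}
The sets $G$ and $O$ are nonempty and open, and $\rho(O)=G$.
\end{lem}

\begin{proof}
Membership in $O$ means that equality holds in \eqref{eq: upper} and
\eqref{eq: transversal} and that evaluation at $\one$ is nonzero on $\rho(V)$.
Each of these is a lower bound on the rank of a matrix depending linearly on a
basis of $V$. So $O$ is open, and likewise $G$ is open.

A general subspace of $R'_d$ of the given dimension meets $eR'_{d-1}$ in the
least possible dimension. It is also not contained in the kernel of evaluation
at $\one$, which is a proper subspace because $e^d(\one)=n^d\ne0$. As $\kk$ is
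infinite, $G$ is nonempty.

Let $U\in G$ be spanned by $u_1,\dots,u_r$. By Proposition
\ref{prop: generation}, there are module generators $g_1,\dots,g_r$ of $K$. The
space $K\oplus U$ has dimension at least $r$, since either $\dim_\kk U=r$ or
$K\oplus U=R_d$. Choose an $r$-dimensional subspace $V$ of it containing all
the forms $u_i+g_i$. Then $\rho(V)=U$. The ideal $(V)_{\sym_n}$ contains
$\rho(u_i+g_i)=u_i$, hence $g_i$, and hence $K$. Thus $V\in O$.
\end{proof}

\subsection{Standard homological facts}
By \cite{BE}, the ideal $\m^d$ has a linear resolution, with
\begin{equation}\label{eq: power}
\dim_\kk\Tor^R_{i+1}(R/\m^d,\kk)_{i+d}=\binom{n+d-1}{d+i}\binom{d+i-1}{i}
\qquad\text{for }0\le i\le n-1.
\end{equation}
For part (5) we use the following facts about an artinian graded ring $B=R/J$
with $J\subseteq\m^2$.
\begin{enumerate}
\item[(F1)] If the Koszul homology of $B$ in positive homological degrees has a
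basis represented by cycles any two of which, equal or not, multiply to zero,
then $B$ is Golod \cite[Theorem 5.2.2]{Avramov}.
\item[(F2)] If $B$ is Golod, then finitely generated $B$-modules have rational
Poincar\'e series with a common denominator \cite{GG}.
\item[(F3)] Suppose that, after a field extension, there is a nonzero
$y\in B_1$ with $y^2=0$ and $yB_1=B_2$. Then $B$ is Koszul, and finitely
generated $B$-modules have rational Poincar\'e series with a common denominator
\cite[Theorem 1.1]{AIS}.
\end{enumerate}

\subsection{Proof of the Main Theorem}
Let $V\in O$ and $U=\rho(V)$. The ideal $I=(V)_{\sym_n}$ is generated by
$K\oplus U$, so Section \ref{s: syzygies} applies. By \eqref{eq: top} we have
$\dim_\kk A_d=a$ and $\dim_\kk A_d/eA_{d-1}=\ell$. Parts (1) and (4) now follow
from Proposition \ref{prop: structure}. Part (2) follows from (1) and from
\eqref{eq: upper} applied to $J$.

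(3) Since $I$ is generated in degree $d$ and $A_{d+1}=0$, a nonzero
$\beta_{i,j}$ with $i\ge1$ has $j-i\in\{d-1,d\}$. By Proposition
\ref{prop: structure}(3), the number $\beta_{i,i+d}$ is $0$ for $i\le n-2$, is
$\ell$ for $i=n-1$, and is $a$ for $i=n$. In terms of Hilbert series, (1) gives
\[
\sum_{i,j}(-1)^i\beta_{i,j}t^j=(1-t)^nH_A(t)=(1-t)^nH_{R/\m^d}(t)+at^d(1-t)^n.
\]
Comparing coefficients of $t^{i+d}$ and using \eqref{eq: power}, we obtain
\[
\beta_{i+1,i+d}=\binom{n+d-1}{d+i}\binom{d+i-1}{i}-a\binom ni+\beta_{i,i+d}
\qquad\text{for }0\le i\le n-1.
\]
These are the remaining formulas.

(5) If $d=1$, then $A=\kk$ and the claims are clear. Let $d\ge2$. By (3), the
socle of $A$ has dimension $a+b$.

Suppose $(r,d)=(1,2)$. Then $a=1$ and $\ell=b=0$, so $A$ is Gorenstein, and the
pairing $A_1\times A_1\to A_2\cong\kk$ is nondegenerate. Over the algebraic
closure of $\kk$ it has an isotropic vector $y\ne0$, and (F3) applies.

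In all other cases $A_{2d-2}=0$, because either $d\ge3$, or $d=2$ and $a=0$. By
(3), Koszul homology in positive homological degrees is represented by cycles
with coefficients in $A_{\ge d-1}$. Their products vanish, so (F1) and (F2)
apply; this degree argument goes back to L\"ofwall \cite{Lofwall}. If $d=2$,
then $A=R/\m^2$ is Koszul. Finally, $A$ is not Gorenstein. This is clear if
$a\ge2$. If $a=0$, then $b\ge n>1$. If $a=1$, then $d\ge3$ and
$b\ge\binom{n+1}{2}-n>0$. \qed

\begin{rem}
The set $O$ is exactly the locus where (1) and (3) hold. Indeed, (1) forces
equality in \eqref{eq: upper}. It also forces $V$, and hence $\rho(V)$, not to
vanish identically at $\one$, since $A$ is artinian. Section \ref{s: syzygies}
then applies, and $\beta_{n-1,n+d-1}=\ell$ is equivalent to equality in
\eqref{eq: transversal}. In particular, $O$ contains the open set that defines
the word ``general'' in \cite{SS}.
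\end{rem}

\section{Parametrization and the number of variables}\label{s: param}

We close with two consequences of the description of $O$.

For $U\subseteq R'_d$, set $\Psi(U)=K+U+\m^{d+1}$. In the notation of
\cite{SS}, this is the ideal $\Ann_R(U^\perp+S_{\ge-d+1})$. Indeed, that ideal
lies between $\m^{d+1}$ and $\m^d$, and a form $f$ of degree $d$ pairs with
invariant dual forms in the same way as $\rho(f)$. The next corollary is thus
\cite[Theorem A]{SS}, now in the whole range \eqref{eq: bound}.

\begin{cor}
One has $(V)_{\sym_n}=\Psi(\rho(V))$ for all $V\in O$, and $\Psi$ is a
bijection from $G=\rho(O)$ onto $\{(V)_{\sym_n}:V\in O\}$.
\end{cor}

\begin{proof}
The equality follows from Proposition \ref{prop: structure}(1), and
surjectivity follows from Lemma \ref{lem: open}. The map is injective because
$\Psi(U)\cap R'_d=U$.
\end{proof}

We now let $n$ vary, and write $O_n$ for the set $O$ in $n$ variables.

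\begin{cor}\label{cor: chain}
Assume $\ch\kk=0$. Let $m$ satisfy \eqref{eq: bound} in place of $n$, and let
$V\in O_m$. Then $(V)_{\sym_n}\subseteq\kk[x_1,\dots,x_n]$ satisfies parts
{\rm(1)}, {\rm(2)} and {\rm(4)} of the Main Theorem for all $n\ge m$, and
$V\in O_n$ for all but finitely many $n\ge m$.
\end{cor}

\begin{proof}
The module $K$ is generated by the binomials $x^\lambda-s_jx^\lambda$ with
$j\le d$, since $\sym_n$ acts trivially on $R_d$ modulo the submodule they
generate. These binomials involve only $x_1,\dots,x_{d+1}$, so
$K\subseteq(V)_{\sym_n}$ for all $n\ge m$.

In the basis $M_\lambda=\rho(x^\lambda)$ of $R'_d$, the coordinates of
$U=\rho(V)$ do not depend on $n$, and $M_\lambda(\one)=1$. So $\dim_\kk U$ is
constant and Section \ref{s: syzygies} applies for all $n\ge m$. This gives the
first claim.

The space $eR'_{d-1}$ is spanned by the forms
\[
\rho(ex^\mu)=\sum_{i<d}\rho(x_ix^\mu)+(n-d+1)\rho(x_dx^\mu),
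\qquad\mu\vdash d-1,
\]
whose coordinates are polynomials in $n$. A minor witnessing equality in
\eqref{eq: transversal} at $n=m$ is a nonzero polynomial in $n$, so it has
finitely many zeros.
\end{proof}

Theorem C(1) in the June 2025 version of \cite{SS} asserts that a general ideal
remains general for {\em every} $n\ge m$. The exceptions in Corollary
\ref{cor: chain} cannot be removed, even by shrinking $O_m$.

\begin{ex}
Let $\ch\kk=0$, $(r,d)=(1,2)$ and $m\ge3$. Let $V\in O_m$ be spanned by $f$,
with $\rho(f)=c_1M_{(2)}+c_2M_{(1,1)}$. In $n$ variables one has
$e^2=n\big(M_{(2)}+(n-1)M_{(1,1)}\big)$. If $c_2=(n-1)c_1$, then
\eqref{eq: top} and Proposition \ref{prop: structure}(3) give
$\beta_{n-1,n+1}=1$, whereas $\ell=0$. As $n$ ranges over the integers larger
than $m$, these equations define infinitely many distinct hyperplanes in the
space of quadrics in $m$ variables. Their union meets every nonempty Zariski
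open set.
\end{ex}

\end{document}
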